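\documentclass[a4paper,UKenglish]{lipics-v2019}

\usepackage{microtype}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\title{On Encoding Approximate Range Mode with Monotone Arrays}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Data structures design and analysis}
\keywords{range mode, approximate range query, encoding data structure}
\nolinenumbers

\begin{document}

\maketitle

\begin{abstract}
Given a range in a sequence of $n$ elements, a $(1+\eps)$-approximate range mode query must locate an element that is, up to a factor $1+\eps$, as frequent in the range as any other. El-Zein et al.\ (On Approximate Range Mode and Range Selection, ISAAC'19) proved that, for every $\eps\in(0,1]$, an encoding of $O(n/\eps)$ bits answers such queries in $O(\lg(1/\eps))$ time without the sequence. We give a simpler proof of this theorem. A query rounds its left endpoint and its frequency to multiples of the same power of two, so low and high frequencies are handled by one table and one chain of inequalities. The encoding consists only of monotone arrays. The fusion trees and compressed bit vectors of the original proof are not needed, and the only result we import is constant-time select on a plain bit vector.
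\end{abstract}

\section{Introduction}

A natural way to summarize part of a sequence is to name its most frequent element, or \emph{mode}. Let $c_1,\ldots,c_n$ be a sequence that we may preprocess, and write $c_{a..b}$ for $c_a,\ldots,c_b$. We use $F_x(c_{a..b})$ for the number of occurrences of $x$ in this range, and $F(c_{a..b})=\max_x F_x(c_{a..b})$ for its \emph{mode frequency}. Finding an exact mode in linear space appears to be expensive~\cite{ChanDLMW14}, which motivates the following relaxation. A \emph{$(1+\eps)$-approximate range mode query} consists of indices $1\le a\le b\le n$, and a valid answer is any position $r\in[a,b]$ with
\[
(1+\eps)\cdot F_{c_r}(c_{a..b})\ \ge\ F(c_{a..b}).
\]

As the answer is a position, a data structure may be able to find it after the sequence has been discarded. Such a structure is called an \emph{encoding}. Greve et al.~\cite{gjlt2010} obtained $O(\lg(1/\eps))$ query time with $O(n/\eps)$ words. The main theorem of El-Zein et al.~\cite[Section~3]{ehmns2019} achieves that time with an encoding of $O(n/\eps)$ bits.

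Their proof combines three structures. The first is exact and handles mode frequencies up to $\ceil{1/\eps}$. The second compares larger frequencies with the thresholds $(1+\eps)^k/\eps$. Each threshold has two grids of starting positions, spaced according to powers of $\sqrt{1+\eps}$, and a comparison has three possible outcomes, each with its own analysis. This part is stored in the compressed bit vectors of P\u{a}tra\c{s}cu~\cite{Patrascu08}. The third structure, a hierarchy of fusion trees~\cite{fw1993}, estimates the mode frequency within a factor $4$ and so shortens the binary search over $k$.

\begin{table}
\centering
\begin{tabular}{|p{1.15in}|p{2.05in}|p{1.65in}|}
\hline
Component & El-Zein et al.~\cite{ehmns2019} & New\\
\hline
Frequency regimes & low and high, stored separately & one\\
\hline
Starting positions & two grids for each threshold & one grid for the whole search\\
\hline
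Search step & approximate, three outcomes & exact, two outcomes\\
\hline
Factor-$4$ estimate & two fusion tree searches & two array entries\\
\hline
Imported tools & compressed bit vectors, fusion trees & select on plain bit vectors\\
\hline
\end{tabular}
\caption{Two Proofs of the $O(n/\eps)$-Bit, $O(\lg(1/\eps))$-Time Bound.}
\label{table:proofs}
\end{table}

\subparagraph*{Our Results.} We reprove this theorem with the same deterministic worst-case bounds, for all $\eps\in(0,1]$, constant or not. Two observations shorten the proof.

First, the grid can be chosen once, before the search begins. From the estimate we pick a step $g$ proportional to the error we can afford, and round both the left endpoint and the frequency to multiples of $g$. The binary search then asks exact questions about one fixed range. Each rounding loses at most $g-1$ occurrences, which is the entire error analysis. Low frequencies give $g=1$, where nothing is lost.

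Second, a crude storage bound is enough. A non-decreasing array of $m$ values below $u$ fits in $O(\sqrt{mu})$ bits. This bound is symmetric, so it serves both for the search table, whose arrays are short with large values, and for the estimate, whose arrays are long with small values. It thereby replaces both the compressed bit vectors and the fusion trees. The bound is known, and we include its short proof.

Table~\ref{table:proofs} lists the differences, and Section~\ref{sec:previous} identifies the ideas we inherit. The dynamic and range selection results of~\cite{ehmns2019} are separate theorems, which we do not treat.

\section{Previous Work}
\label{sec:previous}

\subparagraph*{Range Mode.} The exact problem goes back to Krizanc et al.~\cite{kms2005}, and Chan et al.~\cite{ChanDLMW14} solved it with $O(n)$ words and $O(\sqrt{n/\lg n})$ query time. Bose et al.~\cite{bkmt2005} introduced the approximate problem and obtained $O(\lg\lg n+\lg(1/\eps))$ time with $O(n/\eps)$ words. Greve et al.~\cite{gjlt2010} removed the $\lg\lg n$ term, and El-Zein et al.~\cite{ehmns2019} reduced the space from words to bits. He and Liu~\cite{hl2023} later compared the approximate structures experimentally. We know of no earlier proof of the $O(n/\eps)$-bit theorem other than the original.

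We keep several ideas from this line of work. Refining a constant-factor estimate by binary search is the plan of Greve et al., who also tabulate where each small frequency is reached. From El-Zein et al.\ we take evenly spaced starting positions, the use of monotonicity to compress such tables, and the factor-$4$ estimate obtained by cutting the query at a dyadic point.

\subparagraph*{Monotone Arrays.} Elias~\cite{elias1974} and Fano~\cite{fano1971} stored a monotone array by writing the high parts of its entries in unary and the low parts explicitly. Together with constant-time select~\cite{clark1996,munro1996}, this gives the $O(\sqrt{mu})$ bound for $m\le u$. For $m>u$ the bound is due to Sumigawa and Sadakane~\cite{ss2018}. Sumigawa et al.~\cite{scss2019} applied it to exact range mode when all frequencies are small. The device of keeping only the non-constant blocks of a table and addressing them through their first values, which we use in Appendix~\ref{appendix}, also appears in that paper.

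\section{Approximate Range Mode}

We work on a word RAM with $\Theta(\lg n)$-bit words and, as usual, read $O(\lg(1/\eps))$ as $O(1+\lg(1/\eps))$. A $(1+1/n)$-approximate mode is exact, so we may assume $1/n\le\eps\le1$. All numbers and addresses below then fit in $O(1)$ words. In the notation $c_{a..b}$, positions outside $1,\ldots,n$ are ignored, and an empty range has mode frequency $0$. We count $1$ as a power of two.

A \emph{monotone array of shape $(m,u)$} is an array of integers $0\le A[0]\le\cdots\le A[m-1]<u$.

\begin{lemma}
\label{lemma:monotone}
A monotone array of shape $(m,u)$, where $m,u=O(n)$, can be stored in $O(\sqrt{mu})$ bits so that any entry can be read in constant time.
\end{lemma}

Appendix~\ref{appendix} contains the proof. We store every array in this way, and only $O(\lg n)$ shapes will occur. Arrays of one shape are padded to a common number of bits and placed side by side. A directory with $O(1)$ words per shape, hence $O(\lg^2 n)=O(n)$ bits, then locates any array in constant time.

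\subparagraph*{Estimating the Frequency: $O(n)$ Bits, $O(1)$ Query Time.} We begin with the estimate that will determine the step of the grid.

\begin{lemma}
\label{lemma:estimate}
With $O(n)$ bits we can find, for any query range $c_{a..b}$ and in constant time, a power of two $t$ such that $t\le F(c_{a..b})<4t$.
\end{lemma}
\begin{proof}
Each position $z\in[1,n]$ is an odd multiple of exactly one power of two, say $2^h$. For $0\le d<2^h$ we store
\[
L_z[d]=\floor{\lg F(c_{z-d..z})}\qquad\text{and}\qquad R_z[d]=\floor{\lg F(c_{z..z+d})}.
\]
These are monotone arrays of shape $(2^h,h+1)$. At most $n/2^h$ positions have a given $h$, so by Lemma~\ref{lemma:monotone} the arrays take $O\bigl(n\sum_{h\ge0}\sqrt{(h+1)/2^h}\bigr)=O(n)$ bits.

For a query, let $h=\floor{\lg((a-1)\mathbin{\mathrm{xor}}b)}$ be the highest bit in which $a-1$ and $b$ differ. We read $h$ from one more monotone array, which holds $\floor{\lg v}$ for $1\le v\le 2n$ in $O(n)$ bits. Bit $h$ is $0$ in $a-1$ and $1$ in $b$. Therefore $z=2^h\floor{b/2^h}$ is an odd multiple of $2^h$, and $z-2^h<a\le z\le b<z+2^h$. We return
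\[
t=2^{\max(L_z[z-a],\,R_z[b-z])}.
\]
The query range is the union of $c_{a..z}$ and $c_{z..b}$. One of these has mode frequency at least $t$, and both have mode frequency less than $2t$. Hence $t\le F(c_{a..b})<4t$.
\end{proof}

\subparagraph*{All Frequencies: $O(n/\eps)$ Bits, $O(\lg(1/\eps))$ Query Time.} Let $K$ be the power of two with $4/\eps\le K<8/\eps$. For every power of two $g\le n$ and every $i=1,\ldots,4K$, we store the array
\[
Q_{g,i}[s]=\min\{\,r : F(c_{sg..r})\ge ig\,\},\qquad 0\le s\le\floor{n/g},
\]
where the entry is $n+1$ if no such $r$ exists. Thus, for every $b\le n$,
\begin{equation}
\label{eq:test}
Q_{g,i}[s]\le b\quad\Longleftrightarrow\quad F(c_{sg..b})\ge ig.
\end{equation}
Increasing $s$ only removes elements from $c_{sg..r}$, so $Q_{g,i}$ is a monotone array of shape $(\floor{n/g}+1,\,n+2)$. By Lemma~\ref{lemma:monotone} it takes $O(n/\sqrt g)$ bits. Summing over $i$ and over $g=2^j$ gives $O\bigl(Kn\sum_{j\ge0}2^{-j/2}\bigr)=O(n/\eps)$ bits.

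A query $c_{a..b}$ is answered in two steps.
\begin{enumerate}
\item Obtain $t$ from Lemma~\ref{lemma:estimate}, and set $g=\ceil{t/K}$ and $s=\ceil{a/g}$.
\item Find by binary search the largest $i\in[1,4K]$ with $Q_{g,i}[s]\le b$, and return $r=Q_{g,i}[s]$.
\end{enumerate}
Binary search applies because, by~\eqref{eq:test}, the test is monotone in $i$. The time is $O(\lg K)=O(\lg(1/\eps))$.

\begin{lemma}
\label{lemma:correct}
The search succeeds, $r$ lies in $[a,b]$, and $(1+\eps)\cdot F_{c_r}(c_{a..b})\ge F(c_{a..b})$.
\end{lemma}
\begin{proof}
Write $f=F(c_{a..b})$. Since $t$ and $K$ are powers of two, so is $g$. From $g\le t\le f\le b-a+1$ we get $a\le sg\le a+g-1\le b$. In particular, all entries that the search may read exist.

Put $i=\floor{F(c_{sg..b})/g}$. Moving the left endpoint from $a$ to $sg$ lowers the mode frequency by at most $g-1$, and rounding it down to $ig$ lowers it by at most $g-1$ more. As $g-1<t/K\le\eps f/4$ and $\eps\le1$,
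\begin{equation}
\label{eq:loss}
ig\ \ge\ f-2(g-1)\ >\ (1-\eps/2)f\ \ge\ f/(1+\eps).
\end{equation}
This shows $i\ge1$, and we also have $i\le f/g<4t/g\le4K$. By~\eqref{eq:test}, the search finds exactly this $i$, and $a\le sg\le r\le b$. By the minimality of $r$, appending $c_r$ to $c_{sg..r-1}$ brings the frequency of some element up to $ig$. That element can only be $c_r$. Hence $F_{c_r}(c_{a..b})\ge ig$, and~\eqref{eq:loss} completes the proof.
\end{proof}

The query never reads the sequence itself, so we have proved the theorem of El-Zein et al.

\begin{theorem}
\label{theorem:main}
For every $\eps\in(0,1]$, a sequence of $n$ elements has an encoding of $O(n/\eps)$ bits from which any $(1+\eps)$-approximate range mode query can be answered in $O(\lg(1/\eps))$ worst-case time.
\end{theorem}

\appendix

\section{Omitted Proof}
\label{appendix}

We use the standard select structure~\cite{clark1996,munro1996}: with words of $\Omega(\lg N)$ bits, a bit vector of length $N$ can be stored in $O(N)$ bits, lookup tables included, so that the position of its $k$th one is found in constant time.

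\begin{proof}[Proof of Lemma~\ref{lemma:monotone}]
The numbers $A[k]+k$ are strictly increasing and less than $m+u$. Mark them in a bit vector of length $m+u$; then one select query recovers $A[k]$. We call this $O(m+u)$-bit representation the \emph{unary form}. It remains to balance the two terms.

If $m\le u$, let $\ell=\ceil{\sqrt{u/m}}$. Store the quotients $\floor{A[k]/\ell}$ in unary form, and store each remainder explicitly in $\ceil{\lg\ell}\le\ell$ bits. This takes $O(m\ell+u/\ell)=O(\sqrt{mu})$ bits.

If $m>u$, let $\ell=\ceil{\sqrt{m/u}}$ and cut $A$ into blocks of $\ell$ entries, completing the last block with copies of $A[m-1]$. Let $E$ list the first and last entries of all blocks, in order. Let $B$ have $u$ slots of $\ell$ entries each, numbered from $0$, and copy every non-constant block with first entry $v$ into slot $v$. All entries after such a block exceed $v$, so these blocks occupy distinct slots in their original order. Each unused entry of $B$ repeats its predecessor, or is $0$ if it has none. Both $E$ and $B$ are monotone with values below $u$, and their unary forms take $O(m/\ell+u\ell)=O(\sqrt{mu})$ bits. To read $A[k]$, get from $E$ the first entry $v$ and the last entry $v'$ of its block. Then $A[k]=v$ if $v=v'$, and $A[k]=B[v\ell+(k\bmod\ell)]$ otherwise.

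In both cases a header of $O(1+\lg(mu))=O(\sqrt{mu})$ bits records $m$, $u$, $\ell$ and the offsets of the two parts.
\end{proof}

\end{document}
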